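\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\vp{\varphi}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\ov{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{Sharp localization of invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near a boundary point with a plurisubharmonic peak function $\vp$, the Kobayashi metric of an arbitrary domain in $\C^n$ is localized with relative error $O(\vp^2)$. This order is optimal and improves the bound $O(|\vp|)$ of Forn{\ae}ss and Nikolov. The same is proved for the Azukawa and Sibony metrics near holomorphic peak points, and is shown to fail for them near general plurisubharmonic ones. Strong localization of the Sibony metric is obtained with no regularity of $\vp$. Applications to strictly pseudoconvex, convex and finite type points are given.
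\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc and $D\subset\C^n$ an open set. For $z,w\in D$ and $X\in\C^n$, the Kobayashi metric and the Lempert function are
$$K_D(z;X)=\inf\{|\alpha|:\exists f\in\mathcal O(\D,D),\ f(0)=z,\ \alpha f'(0)=X\},$$
$$l_D(z,w)=\inf\{|\alpha|:\exists f\in\mathcal O(\D,D),\ f(0)=z,\ f(\alpha)=w\}.$$
The Green function $g_D(z,\cdot)$ is the supremum of the negative plurisubharmonic (psh) functions $u$ on $D$ with $u\le\log|\cdot-z|+O(1)$. The Azukawa and Sibony metrics are
$$A_D(z;X)=\limsup_{0\neq t\to0}\frac{e^{g_D(z,z+tX)}}{|t|},\qquad
S_D(z;X)=\sup_v L_v(z;X)^{1/2}.$$
Here $L_v$ is the Levi form, and $v:D\to[0,1)$ runs over the log-psh functions which vanish at $z$ and are $C^2$ near $z$. We write $M_D$ for any of the three metrics. They decrease when $D$ increases, $S_D\le A_D\le K_D$, and $g_D\le\log l_D$; see \cite{JP}.

A psh function $\vp$ on $D$ is a \emph{psh peak function} at $p\in\partial D$ if $\vp(z)\to0$ as $z\to p$, while $\sup_{D\setminus U}\vp<0$ for each neighborhood $U$ of $p$. Its lower semicontinuous regularization $\vp_\ast$ also tends to $0$ at $p$. Put $d_D=\operatorname{dist}(\cdot,\partial D)$.

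Forn{\ae}ss and Nikolov \cite[Theorem 1]{FN} proved that
\begin{equation}\label{FN}
M_D(z;X)\ge e^{m\vp(z)}M_{D\cap U}(z;X)\quad\mbox{for $z$ near $p$},
\end{equation}
where $\vp$ has to be $C^2$ near $p$ if $M_D=S_D$. Other bounds of linear order are found in \cite[Theorem 2.1]{FR}, in \cite[Corollary 6.14]{BNT} and, for the Kobayashi--Eisenman volume, in \cite{JK}. A relative error $O(d_D^2)$ was obtained by Nikolov \cite{N2}, even for the Carath\'eodory metric, in two situations: at Dini-smooth visible points of bounded convex domains, and at strictly pseudoconvex points of bounded pseudoconvex domains which are $C^\infty$-smooth or whose closure is a Stein compact. These global assumptions allow one to use complex geodesics of convex domains. Under strict pseudoconvexity at $p$ alone, the error recorded in \cite{N2} is $O(d_D)$.

We show that the quadratic order needs no convexity, pseudoconvexity, boundedness or smoothness.

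\begin{thm}\label{thm}
Let $\vp$ be a psh peak function at a boundary point $p$ of a domain $D\subset\C^n$. For every neighborhood $U$ of $p$ there exist a neighborhood $V\subset U$ of $p$ and $m>0$ such that the following holds for $z\in D\cap V$ and $X\in\C^n$.

(a) One has
$$K_D(z;X)\ge e^{-m\vp(z)^2}K_{D\cap U}(z;X).$$

(b) If $n=1$, or if $\vp=\log|h|$ in $D$ near $p$ with $h$ holomorphic, then also
$$M_D(z;X)\ge e^{-m\vp(z)^2}M_{D\cap U}(z;X),\quad M\in\{A,S\}.$$

(c) Without any further assumption on $\vp$,
$$S_D(z;X)\ge e^{m\vp_\ast(z)}S_{D\cap U}(z;X).$$
Thus $S_D/S_{D\cap U}\to1$ at every psh peak point, uniformly in $X\ne0$.
\end{thm}

\noindent{\it Remark.} The exponent $2$ is optimal. Let $D$ be the unit ball, $p=e_1$, $\vp=\log|e^{z_1-1}|$ and $U=\{\Re z_1>0\}$. Then $D\cap U$ retracts onto a half-disc, which $1/z_1-z_1$ maps conformally onto a half-plane. Hence
$$\frac{M_{D\cap U}(xe_1;e_1)}{M_D(xe_1;e_1)}=1+\frac{(1-x)^2}{2x},\quad 0<x<1.$$
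Theorem 1 of \cite{FN} also contains a linear estimate for the squeezing function. It is shown there to be optimal, and we do not consider it.
\smallskip

Peak functions at $p=\infty$ are defined in the same way. The linear bound for $K_D$ in \cite[Proposition 2]{FN} improves as well.

\begin{proposition}\label{infty}
Theorem \ref{thm} (a) remains true if $D$ is unbounded and $p=\infty$.
\end{proposition}

In contrast, the extra assumption in (b) cannot be dropped. For $A_D$ and $S_D$ the order in \eqref{FN} is the best possible, so these two metrics may localize more slowly than $K_D$.

\begin{proposition}\label{ex}
There exist a bounded pseudoconvex domain $D\subset\C^2$, a psh peak function $\vp\in C^\infty(D)$ at a point $p\in\partial D$, a neighborhood $U$ of $p$, a constant $c>0$, points $D\ni z^k\to p$ and vectors $X^k\neq0$ such that
$$M_D(z^k;X^k)\le e^{c\vp(z^k)}M_{D\cap U}(z^k;X^k),\quad M\in\{A,S\}.$$
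\end{proposition}

In Section \ref{further} we deduce the error $O(d_D^2)$ at every strictly pseudoconvex point of every domain and, for $K_D$, the error $O(d_D^{2-\eps})$ at every smooth pseudoconvex point of finite type.

\section{Proof of Theorem \ref{thm}}

The proof of \eqref{FN} for $K_D$ rests on Royden's lemma \cite[Lemma 2]{Roy}, in which an analytic disc is restricted to a smaller concentric disc. We restrict it instead to a simply connected domain adapted to the disc. The fixed point equation which parametrizes this domain is familiar from free multiplicative convolution \cite{BB}. The gain is of the same nature as the quadratic scaling of half-plane capacity, cf.~\cite{RW}.

\begin{lemma}\label{roy}
Let $G$ be an open subset of a domain $D$, let $\Lambda\ge1$, and let $u\le0$ be psh on $D$. Assume that $u(x)\le-\Lambda$ whenever $l_D(x,w)<e^{-\Lambda}$ for some $w\in D\setminus G$. Then, for $z\in G$ with $u(z)>-1$,
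$$K_D(z;X)\ge e^{-3u(z)^2}K_G(z;X),\quad X\in\C^n.$$
\end{lemma}

\begin{proof}
Let $f\in\mathcal O(\D,D)$ with $f(0)=z$. Put
$$y=-u\circ f,\quad\delta=y(0)<1,\quad E=f^{-1}(D\setminus G),\quad
\Gamma(\la,\zeta)=\log\Big|\frac{1-\bar\zeta\la}{\la-\zeta}\Big|.$$
The function $y$ is superharmonic and nonnegative. If $\zeta\in E$, then $y\ge\Lambda$ on $\{\Gamma(\cdot,\zeta)>\Lambda\}$. By the minimum principle,
\begin{equation}\label{y}
y\ge\min\{\Gamma(\cdot,\zeta),\Lambda\}\ge\min\{\Gamma(\cdot,\zeta),1\},\quad\zeta\in E.
\end{equation}
Evaluating at $0$, we get
\begin{equation}\label{E}
|\zeta|\ge e^{-\delta},\quad\zeta\in E.
\end{equation}

We next construct a harmonic function $H\ge0$ on $\D$ such that
\begin{equation}\label{H}
H(0)\le3\delta\quad\mbox{and}\quad H\ge1\mbox{ on }E.
\end{equation}
Let $y=H_0+\int\Gamma(\cdot,x)\,d\mu(x)$ be the Riesz decomposition, where $H_0\ge0$ is harmonic and $\mu\ge0$. Define
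$$H(\la)=H_0(\la)+\frac32\int_\D(1-|x|^2)\Re\frac{1+\bar x\la}{1-\bar x\la}\,d\mu(x).$$
Since $1-|x|^2\le2\Gamma(0,x)$, the integral converges and $H(0)\le3\delta$. Fix $\zeta\in E$ and an automorphism $\phi$ of $\D$ with $\phi(0)=\zeta$. By \eqref{y}, $y\circ\phi\ge1$ on the circle $|\la|=1/e$. Averaging over this circle gives
$$1\le H_0(\zeta)+\int_\D\min\{\Gamma(\zeta,x),1\}\,d\mu(x).$$
Now $\min\{t,1\}\le\frac32(1-e^{-2t})$ for $t\ge0$, and
$$1-e^{-2\Gamma(\zeta,x)}=\frac{(1-|x|^2)(1-|\zeta|^2)}{|1-\bar x\zeta|^2}
\le(1-|x|^2)\Re\frac{1+\bar x\zeta}{1-\bar x\zeta}.$$
Thus $H(\zeta)\ge1$, and \eqref{H} is proved.

Take $F\in\mathcal O(\D)$ with $\Re F=H$ and $F(0)=H(0)$. As $|e^{-\delta F}|\le1$, Rouch\'e's theorem shows that for each $\xi\in\D$ the equation
$$\la=\xi e^{-\delta F(\la)}$$
has exactly one root $\la=\omega(\xi)$ in $\D$, and that this root is simple. So $\omega$ is holomorphic, $\omega(0)=0$, and $\omega'(0)=e^{-\delta H(0)}\ge e^{-3\delta^2}$. If $\omega(\xi)\in E$, then \eqref{H} yields $|\omega(\xi)|<e^{-\delta}$, contrary to \eqref{E}. Hence $f\circ\omega\in\mathcal O(\D,G)$, and $\alpha f'(0)=X$ implies $K_G(z;X)\le e^{3\delta^2}|\alpha|$.
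\end{proof}

{\it The setting.} Let $B_t$ be the open ball with center $p$ and radius $t$. By monotonicity we may take $U=B_{2r}$ with $r$ as small as we wish. Choose successively $a>0$, $s\in(0,r/4)$ and $b>0$ such that
\begin{equation}\label{data}
\sup_{D\setminus B_r}\vp<-2a,\qquad\inf_{D\cap B_{4s}}\vp>-a,\qquad\sup_{D\setminus B_s}\vp<-b.
\end{equation}
Put $G=D\cap U$.

We use the gluing from \cite{FN}, keeping track of the constant. Let $\tau>0$, and let $u\le0$ be psh on $G$ with $u\ge-\tau$ on $G\setminus B_{3s}$. Then
\begin{equation}\label{glue}
\hat u=\left\{\begin{array}{ll}
u+\tau\vp/a,&D\cap B_{4s}\\
\max\{u+\tau\vp/a,-2\tau\},&G\setminus\ov{B_{3s}}\\
-2\tau,&D\setminus\ov{B_r}
\end{array}\right.
\end{equation}
is a negative psh function on $D$, since by \eqref{data} the formulas agree on the overlaps.

Call $\tau>0$ \emph{admissible} for $z\in D\cap B_s$ if $g_G(z,\cdot)\ge-\tau$ on $G\setminus B_{3s}$. Since
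\begin{equation}\label{triv}
g_G(z,w)\ge\log\frac{|z-w|}{4r},\quad z,w\in G,
\end{equation}
the number $\tau_0=\log(4r/s)>1$ is admissible for every $z\in D\cap B_s$.
\smallskip

{\it The case $M_D=K_D$.} Applying \eqref{glue} to $u=g_G(x,\cdot)$ and $\tau=\tau_0$, we obtain
\begin{equation}\label{sep}
\log l_D(x,w)\ge g_D(x,w)\ge-2\tau_0,\quad x\in D\cap B_s,\ w\in D\setminus G.
\end{equation}
In view of the last inequality in \eqref{data}, Lemma \ref{roy} applies with $\Lambda=2\tau_0$ and $u=\Lambda\vp/b$. This proves (a) with $m=12\tau_0^2/b^2$.
\smallskip

{\it The case $M_D=A_D$.} For any open set $\Omega\ni z$, the function
\begin{equation}\label{blow}
\tilde g_\Omega(t,Y)=g_\Omega(z,z+tY)-\log|t|
\end{equation}
is psh for $t\ne0$ and locally bounded above near $t=0$. It therefore extends as a psh function across $t=0$. Restricting to $Y=\mathrm{const}$, we see that $\tilde g_\Omega(0,Y)=\log A_\Omega(z;Y)$.

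Let $\tau$ be admissible for $z$. By \eqref{glue} with $u=g_G(z,\cdot)$,
$$\tilde g_D(t,X)\ge\tilde g_G(t,X)+\tau\vp(z+tX)/a$$
for small $t\neq0$. Both sides are subharmonic in $t$, so this also holds at $t=0$:
\begin{equation}\label{A}
A_D(z;X)\ge e^{\tau\vp(z)/a}A_G(z;X).
\end{equation}

{\it The case $M_D=S_D$.} Let $\tau$ be admissible for $z$, let $v$ be a competitor for $S_G(z;X)$, and let $0<\eps<1$. Then
$$v_\eps=(1-\eps)v+\eps|\cdot-z|^2/(4r)^2$$
is a competitor, too. The function $u=\max\{\log v_\eps,3g_G(z,\cdot)\}$ equals $\log v_\eps$ near $z$, and $u\ge-3\tau$ on $G\setminus B_{3s}$. Set $t=3\tau/a$. By \eqref{glue}, there is a negative psh function $\hat u$ on $D$ with $\hat u=\log v_\eps+t\vp$ near $z$.

We now replace $\vp$ by a constant near $z$. Fix $\kappa<\kappa'<\vp_\ast(z)$. Take a ball $B'$ centered at $z$ such that, in a neighborhood of $\ov{B'}$, the above formula for $\hat u$ holds, $v_\eps$ is $C^2$, and $\vp>\kappa'$. Near $\partial B'$ the function $\hat u$ is bounded and $\hat u\ge\log v_\eps+t\kappa'$. So for small $\sigma>0$ we have $(1+\sigma)\hat u>\log v_\eps+t\kappa$ there, and
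$$\tilde u=\left\{\begin{array}{ll}
\max\{(1+\sigma)\hat u,\ \log v_\eps+t\kappa\},&B'\\
(1+\sigma)\hat u,&D\setminus B'
\end{array}\right.$$
is a negative psh function on $D$. Close to $z$,
$$(1+\sigma)\hat u\le(1+\sigma)\log v_\eps\le\log v_\eps+t\kappa,$$
whence $e^{\tilde u}=e^{t\kappa}v_\eps$. Thus $e^{\tilde u}$ is a competitor for $S_D(z;X)$, and
$S_D(z;X)^2\ge e^{t\kappa}(1-\eps)L_v(z;X)$. Letting $\eps\to0$ and $\kappa\to\vp_\ast(z)$, we get
\begin{equation}\label{S}
S_D(z;X)\ge e^{3\tau\vp_\ast(z)/(2a)}S_G(z;X).
\end{equation}
The choice $\tau=\tau_0$ proves (c).
\smallskip

{\it Proof of (b).} If $\vp=\log|h|$ on $G$, then $\vp_\ast=\vp$ there. If $n=1$, then $S=A$, since $e^{2g}$ is smooth near the pole. By \eqref{A} and \eqref{S}, it suffices in both cases to find an admissible $\tau=O(|\vp(z)|)$.

Let $\vp=\log|h|$ on $G$, and put $\Phi=(h-h(z))/(1-\ov{h(z)}h)$. Then $g_G(z,\cdot)\ge\log|\Phi|$. On $G\setminus B_s$ we have $|h|\le e^{-b}$, so
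$$1-|\Phi|^2=\frac{(1-|h|^2)(1-|h(z)|^2)}{|1-\ov{h(z)}h|^2}
\le\frac{2|\vp(z)|}{(1-e^{-b})^2}=:\tau.$$
This $\tau$ is admissible as soon as $\tau\le1/2$.

Let $n=1$ and $w\in G\setminus B_{3s}$. By \eqref{triv} and \eqref{data},
$$g_G(w,\cdot)\ge-\tau_0\ge\tau_0\vp/b\quad\mbox{on }D\cap B_{2s}\setminus B_s.$$
Replacing $g_G(w,\cdot)$ by $\max\{g_G(w,\cdot),\tau_0\vp/b\}$ on $D\cap B_{2s}$, we get a nonpositive subharmonic function on $G$ with the same pole. Hence $g_G(w,z)\ge\tau_0\vp(z)/b$ for $z\in D\cap B_s$. The planar Green function is symmetric, so $\tau=\tau_0|\vp(z)|/b$ is admissible.\qed
\smallskip

\noindent{\it Remark.} Let $\vp$ be any negative psh function on $D$ which satisfies \eqref{data} and has the form $\log|h|$ on $D\cap B_{2r}$. The proof gives the inequalities in (a) and (b) at each $z\in D\cap B_s$ with $|\vp(z)|<c$, where $c>0$ and $m$ depend only on $r,s,a,b$.

\section{Proofs of Propositions \ref{infty} and \ref{ex}}

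\noindent{\it Proof of Proposition \ref{infty}.} We may take $U=\{|x|>R\}$. Choose $a>0$, $R'>R+2$ and $b>0$ such that, on $D$,
$$\vp\le-2a\mbox{ if }|x|\le R+2,\quad\vp\ge-a\mbox{ if }|x|>R',\quad\vp\le-b\mbox{ if }|x|\le R'.$$
Put $\Lambda=\log(R+R'+1)>1$. For $w\in D\setminus U$, consider, as in \cite{FN},
$$\psi(x)=\left\{\begin{array}{ll}
\log|x-w|-2\Lambda,&|x-w|<2\\
\max\{\log|x-w|-2\Lambda,\ \Lambda\vp(x)/a\},&|x-w|>1,\ |x|<R'+1\\
\Lambda\vp(x)/a,&|x|>R'.
\end{array}\right.$$
The formulas agree on the overlaps, so $\psi$ is a negative psh function on $D$ with a logarithmic pole at $w$. Hence $\log l_D(x,w)\ge g_D(w,x)\ge-\Lambda$ when $|x|>R'$. Now apply Lemma \ref{roy} with $G=D\cap U$ and $u=\Lambda\vp/b$.\qed
\medskip

\noindent{\it Proof of Proposition \ref{ex}.} The domain will be a thin neighborhood of a disc to which cuspidal curves of growing multiplicity are attached. Let $p=(0,1)$ and $U=\{|z_1|<1\}$.
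\smallskip

{\it Step 1. The curves.} For $k\ge1$ put $N_k=2^k$, $a_k=1-1/N_k$, $\eps_k=N_k^{-3}$,
$$b_k(\la)=\frac{\la-a_k}{1-a_k\la},\qquad q_k(\la)=(1-a_k\la)b_k(\la)^{N_k},$$
$$f_k(\la)=\big(q_k(\la),\ a_k+\eps_k\la q_k(\la)\big),\qquad z^k=f_k(a_k)=(0,a_k).$$
On $\ov\D$ we have $|q_k|<2$, and $a_k$ is the only zero of $q_k$. We use the identity
$$1-|b_k(\la)|^2=\frac{(1-a_k^2)(1-|\la|^2)}{|1-a_k\la|^2}$$
together with $1\le N_k(1-a_k^2)\to2$. First, it gives
\begin{equation}\label{bk}
N_k\log|b_k(\la)|\le-(1-|\la|^2)/8,\quad\la\in\D.
\end{equation}
Second, if $k\to\infty$ and $\D\ni\la\to\la_0$, then
\begin{equation}\label{Q}
|q_k(\la)|\to Q(\la_0):=|1-\la_0|\exp\Big(-\frac{1-|\la_0|^2}{|1-\la_0|^2}\Big),
\end{equation}
where $Q(1):=0$. Note that $Q>0$ on $\ov\D\setminus\{1\}$ and $Q(-1)=2$.

Since $|b_j(a_k)|\ge(1-2^{-|j-k|})/(1+2^{-|j-k|})$, we have
$$\delta:=\inf_k\prod_{j\ne k}|b_j(a_k)|>0.$$
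Put $C_0=e/\delta$.

From now on we keep only the curves with $k\ge k_0$, where $k_0$ is large. The discs $\Delta_k=\{|\zeta-a_k|\le3\eps_k\}$ are then pairwise disjoint, and
\begin{equation}\label{Dk}
1-|\zeta|\ge1/(2N_k),\qquad|b_k(\zeta)|\le3N_k^{-2},\qquad\zeta\in\Delta_k.
\end{equation}
The set
$$T_k=\{(z_1,a_k+\eps_k\la z_1):\ \la\in\D,\ |z_1-q_k(\la)|<\eps_k|q_k(\la)|\}$$
is open, contains $f_k(\D\setminus\{a_k\})$, and lies in $\{0<|z_1|<3\}\times\Delta_k$. We regard $\la=(z_2-a_k)/(\eps_kz_1)$ as a holomorphic function on $T_k$.

By \eqref{Q} and $Q(-1)=2$, we may choose $k_0$ and $\eps\in(0,1)$ so that $|1+\la|\ge\eps$ on $T_k\cap U$ for all $k\ge k_0$. Put $c_0=\eps^2/8$ and consider the harmonic functions
$$\gamma_k(\la)=c_0\frac{1-|\la|^2}{|1+\la|^2}-\log|1-a_k\la|,\quad\la\in\D.$$
It follows from \eqref{bk} that
\begin{equation}\label{qg}
|q_k(\la)|e^{\gamma_k(\la)}\le1\quad\mbox{on }T_k\cap U.
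\end{equation}
Moreover,
\begin{equation}\label{ga}
e^{c_0/(2N_k)}\le(1-a_k^2)e^{\gamma_k(a_k)}\le e.
\end{equation}

{\it Step 2. Flattening at the cusp.} For every harmonic function $\gamma$ on $\D$ there is a smooth subharmonic function $\tilde\gamma$ on $\D$ such that $|\tilde\gamma-\gamma|\le\eps_k$ and $\tilde\gamma\equiv\gamma(a_k)$ near $a_k$.

To see this, assume that $\gamma(a_k)=0$ and pick $\rho\in(0,1)$ with $|\gamma|\le\eps_k/3$ on $\{|b_k|\le\rho\}$. The function
$$\hat\gamma=\gamma+\eps_k+\frac{\eps_k\log|b_k|}{3|\log\rho|}$$
is subharmonic, tends to $-\infty$ at $a_k$, and is at least $\eps_k/3$ on $\{|b_k|=\rho\}$. Let $\chi$ be a smooth convex function with $\chi(x)=\max\{x,0\}$ for $|x|\ge\eps_k/4$. Take $\tilde\gamma=\chi\circ\hat\gamma$ on $\{|b_k|<\rho\}$ and $\tilde\gamma=\hat\gamma$ elsewhere. On the first set $0\le\tilde\gamma\le\gamma+\eps_k$, and on the second one $0\le\tilde\gamma-\gamma\le\eps_k$, as required.

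Let $\alpha_k$ and $\beta_k$ be obtained in this way from $\Re\la-a_k$ and $\gamma_k$, respectively. Since $q_k$ has no zero in $\ov\D$ other than $a_k$, there is $r_k\in(0,1/N_k)$ such that
\begin{equation}\label{flat}
\alpha_k(\la)=0,\quad\beta_k(\la)=\gamma_k(a_k)\quad\mbox{on }T_k\cap\{|z_1|<r_k\}.
\end{equation}

{\it Step 3. The domain and the peak function.} Choose a continuous function $R>0$ on $\D$ with $R(\zeta)\le(1-|\zeta|)/C_0$ and $R\le r_k$ on $\Delta_k$. Set
$$T_0=\{z:z_2\in\D,\ |z_1|<R(z_2)\},\qquad T=T_0\cup\bigcup_{k\ge k_0}T_k,$$
$$Z=(\{0\}\times\D)\cup\bigcup_{k\ge k_0}f_k(\D)\subset T.$$
The set $f_k(\partial\D)$ misses every $T_j$ with $j\ge k_0$. It also misses $T_0$, since $|q_k|\ge1/N_k$ on $\partial\D$. So the maps $f_k:\D\to T$ are proper, and their images form a locally finite family in $T$.

Thus $Z$ is a connected closed analytic curve in $T$ with no compact irreducible component, and hence it is Stein \cite{Nar}. By Siu's theorem \cite{Siu}, a Stein subvariety of a complex space has a Stein open neighborhood. Let $D\subset T$ be a connected Stein neighborhood of $Z$. It is a bounded pseudoconvex domain, and $p\in\partial D$.

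Define
$$\vp=2\Re z_2-2\mbox{ on }T_0,\qquad\vp=2\Re z_2-2+\alpha_k(\la)\mbox{ on }T_k.$$
By \eqref{flat}, $\vp$ is a smooth psh function on $T$. We have $\vp(z^k)=-2/N_k$ and
$$|\vp-(\Re\la-1-1/N_k)|\le7\eps_k\le1/(2N_k)\quad\mbox{on }T_k.$$
In particular, $\vp<0$.

We claim that, for sequences in $T$, $\vp(z)\to0$ if and only if $z\to p$. Passing to subsequences, there are three cases. In $T_0$ both conditions mean that $z_2\to1$. In a fixed $T_k$ neither can hold. Finally, if $z\in T_k$ with $k\to\infty$ and $\la\to\la_0$, then $\vp\to\Re\la_0-1$, $z_2\to1$ and $|z_1|\to Q(\la_0)$, so both conditions mean that $\la_0=1$. Hence $\vp$ is a psh peak function for $D$ at $p$.
\smallskip

{\it Step 4. The global metrics.} Substituting $\la=b_k^{-1}(\xi)$, we write
$$f_k(\la)=z^k+\xi^{N_k}\Psi(\xi),\qquad\Psi(\xi)=(1-a_k\la)(1,\eps_k\la).$$
Let $X^k=\Psi(0)=(1-a_k^2)(1,\eps_ka_k)$. With the notation \eqref{blow} for the pole $z^k$, the function $\xi\mapsto\tilde g_D(\xi^{N_k},\Psi(\xi))$ is subharmonic on $\D$ and does not exceed $-N_k\log|\xi|$. By the maximum principle it is nonpositive. At $\xi=0$ this gives
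\begin{equation}\label{up}
S_D(z^k;X^k)\le A_D(z^k;X^k)\le1.
\end{equation}

{\it Step 5. The local metrics.} Put
$$F_k(\zeta)=\frac{1-a_k^2}{1-a_k\zeta}\prod_{j\ne k}\frac{b_j(\zeta)}{b_j(a_k)},\quad\zeta\in\D.$$
Then $F_k(a_k)=1$ and $|F_k|\le2/\delta$, so $|F_k-1|\le3|b_k|/\delta$ by the Schwarz lemma. By \eqref{ga}, we also have
\begin{equation}\label{Fk}
e^{\gamma_k(a_k)}|F_k(\zeta)|\le C_0\frac{|b_j(\zeta)|}{1-|\zeta|},\quad j\ne k.
\end{equation}
In view of \eqref{flat},
$$v=\left\{\begin{array}{ll}
|z_1F_k(z_2)|e^{\beta_k(\la)},&T_k\\
|z_1F_k(z_2)|e^{\gamma_k(a_k)},&T_0\mbox{ and }T_j,\ j\neq k
\end{array}\right.$$
is a well-defined log-psh function on $T$. By \eqref{Fk} and the choice of $R$, $v\le1$ on $T_0$. By \eqref{Fk} and \eqref{Dk}, $v\le18C_0/N_j\le1$ on $T_j$ for $k_0\le j\ne k$, provided $k_0$ is large. By \eqref{qg} and \eqref{Dk},
$$v\le(1+\eps_k)e^{\eps_k}\big(1+9\delta^{-1}N_k^{-2}\big)\quad\mbox{on }T_k\cap U.$$
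Therefore $v<1+C_1N_k^{-2}$ on $D\cap U$, with $C_1$ independent of $k$.

The function $v^2/(1+C_1N_k^{-2})^2$ is smooth near $z^k\in T_0$ and vanishes at $z^k$. Using it as a competitor, we get from \eqref{ga} that, for large $k$,
$$A_{D\cap U}(z^k;X^k)\ge S_{D\cap U}(z^k;X^k)\ge\frac{(1-a_k^2)e^{\gamma_k(a_k)}}{1+C_1N_k^{-2}}
\ge e^{c_0/(4N_k)}.$$
Together with \eqref{up} and $\vp(z^k)=-2/N_k$, this proves the proposition with $c=c_0/8$.\qed

\section{Further results}\label{further}

We now express the error in terms of $d_D$. All assumptions in this section concern only a neighborhood of $p$. The first result replaces $d_D$ by $d_D^2$ in the estimate for the metrics in \cite[Proposition 4]{FN}.

\begin{proposition}\label{prop}
Let $p$ be a boundary point of a domain $D\subset\C^n$. Assume that either

(i) $\partial D$ is $C^2$ near $p$ and strictly pseudoconvex at $p$, or

(ii) $D\cap B$ is convex for some ball $B$ centered at $p$, and each complex hyperplane through $p$ which misses $D\cap B$ meets $\ov{D\cap B}$ only at $p$.

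Then for every neighborhood $U$ of $p$ there is $c>0$ such that
$$M_D(z;X)\ge(1-cd_D(z)^2)M_{D\cap U}(z;X)$$
for all $z\in D$ near $p$, $X\in\C^n$ and $M\in\{K,A,S\}$.
\end{proposition}

\begin{proof}
It is enough to show that each sequence $D\ni z_j\to p$ has a subsequence along which the estimate holds with a fixed $c$. Let $q_j\in\partial D$ be a point closest to $z_j$. After passing to a subsequence, we find a ball $B$ centered at $p$ and $h_j,h\in\mathcal O(D\cap B,\D)$ such that $\log|h|$ is a peak function for $D\cap B$ at $p$,
$$\log|h_j|\to\log|h|\mbox{ uniformly},\qquad\log|h_j(z_j)|\ge-Cd_D(z_j).$$

In case (i), let $P_q$ be the Levi polynomial at $q\in\partial D$ of a strictly psh local defining function. By Taylor's formula, $\Re P_q\le-c'|\cdot-q|^2$ on $D\cap B$ if $B$ is small and $q$ is near $p$. Take $h_j=\exp P_{q_j}$ and $h=\exp P_p$.

In case (ii), we may assume that $\nu_j=(z_j-q_j)/|z_j-q_j|\to\nu$. By convexity, $P_j=\langle\cdot-q_j,\nu_j\rangle$ and $P=\langle\cdot-p,\nu\rangle$ have positive real parts on $D\cap B$. By assumption, $p$ is the only zero of $P$ in $\ov{D\cap B}$. Take $h_j=1/(1+P_j)$ and $h=1/(1+P)$.

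For small $c''>0$ and large $j$, the functions $\vp=\max\{\log|h|,-c''\}$ and $\vp_j=\max\{\log|h_j|,-c''\}$ extend by $-c''$ to negative psh functions on $D$. Moreover, $\vp_j\to\vp$ uniformly, and $\vp_j=\log|h_j|$ on a fixed set $D\cap B_{2r}$ with $B_{2r}\subset U$. Choose $a,s,b$ so that $\vp$ satisfies \eqref{data}. Then so does $\vp_j$ for large $j$, and the remark at the end of Section 2 applies to $\vp_j$ at $z_j$.
\end{proof}

The argument of \cite[Corollary 5]{FN} now gives a sharper comparison of the three metrics.

\begin{corollary}
Under the assumptions of Proposition \ref{prop}, there is $c>0$ such that, for $z\in D$ near $p$ and $X\in\C^n$,
$$(1-cd_D(z)^2)K_D(z;X)\le S_D(z;X)\le A_D(z;X)\le K_D(z;X).$$
\end{corollary}

\begin{proof}
Choose $U$ so that $D\cap U$ is biholomorphic to a convex domain. By Lempert's theorem (see \cite{JP}), $S_{D\cap U}=K_{D\cap U}\ge K_D$. Now use Proposition \ref{prop} with $M=S$.
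\end{proof}

Since Lemma \ref{roy} requires only psh functions, it also applies where no holomorphic peak functions are known. In the next statement the final exponent does not depend on $\alpha$ and $\beta$.

\begin{proposition}\label{box}
Let $D\subset\C^n$ be a domain, $B$ a ball centered at $p\in\partial D$, $\eta\in(0,1]$ and $\alpha,\beta,C>0$. Assume that there are psh functions $\psi$ and $\vp_q$, $q\in\partial D\cap B$, on $D\cap B$ such that
$$-Cd_D^\eta\le\psi\le-d_D/C,\qquad-C|\cdot-q|^\alpha\le\vp_q\le-|\cdot-q|^\beta/C.$$
Then for every neighborhood $U$ of $p$ there is $c>0$ such that
$$K_D(z;X)\ge(1-cd_D(z)^{2\eta})K_{D\cap U}(z;X)$$
for all $z\in D$ near $p$ and $X\in\C^n$.
\end{proposition}

\begin{proof}
Truncating $\vp_p$ as above, we get a psh peak function on $D$. So we may assume that $U=B_{2r}$ and that \eqref{sep} holds. Fix $\rho\in(0,s)$ with $B_\rho\subset B$. Let $\theta$ be the supremum of the psh functions $u\le0$ on $D$ such that $u\le-1$ on $D\setminus\ov{B_\rho}$. The upper regularization of $\theta$ belongs to this family, and hence so does $\theta$. Clearly, $\theta\ge-1$. By \eqref{sep}, Lemma \ref{roy} applies with $\Lambda=2\tau_0$ and $u=\Lambda\theta$. It thus suffices to prove that $\theta\ge m\psi$ on $D\cap B_{\rho/2}$ for some $m>0$.

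We adapt the box argument used for the boundary Harnack principle, cf.~\cite{BaBu}. For $j\ge1$ put
$$\rho_j=\frac\rho2\Big(1+\frac1j\Big),\qquad s_j=\frac{\rho_j-\rho_{j+1}}4,\qquad
t_j=\min\Big\{s_j,\Big(\frac{s_j^\beta}{2C^2}\Big)^{1/\alpha}\Big\},$$
and let $m_1=0$, $m_{j+1}=m_j+2^{1-j}C/t_j$. Since $1/t_j$ grows polynomially, the sequence $(m_j)$ is bounded. We show by induction that
\begin{equation}\label{ind}
\theta\ge m_j\psi-2^{1-j}\quad\mbox{on }D\cap B_{\rho_j}.
\end{equation}
This is clear for $j=1$. Assume it for $j$, and let $z\in D\cap B_{\rho_{j+1}}$.

If $d_D(z)\ge t_j$, then $C\psi(z)/t_j\le-1$, so \eqref{ind} gives $\theta(z)\ge m_{j+1}\psi(z)$.

If $d_D(z)<t_j$, take $q\in\partial D$ closest to $z$. The ball $B'=\{|\cdot-q|<2s_j\}$ lies in $B_{\rho_j}$. By \eqref{ind}, the negative psh function
$$v=m_j\psi+2^{1-j}Cs_j^{-\beta}\vp_q$$
does not exceed $\theta$ at the points of $D\cap B'$ where $|\cdot-q|\ge s_j$. Replacing $\theta$ by $\max\{\theta,v\}$ on $D\cap B'$, we therefore get a member of the family defining $\theta$. Hence
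$$\theta(z)\ge v(z)\ge m_j\psi(z)-2^{1-j}C^2s_j^{-\beta}t_j^\alpha\ge m_{j+1}\psi(z)-2^{-j}.$$
This completes the induction. Letting $j\to\infty$ in \eqref{ind} finishes the proof.
\end{proof}

\begin{corollary}
Let $\partial D$ be $C^\infty$-smooth and pseudoconvex near a point $p$ of finite D'Angelo type. For every $\eps\in(0,1)$ and every neighborhood $U$ of $p$ there is $c>0$ such that
$$K_D(z;X)\ge(1-cd_D(z)^{2-\eps})K_{D\cap U}(z;X)$$
for all $z\in D$ near $p$ and $X\in\C^n$. If $D$ has a psh defining function near $p$, one may take $\eps=0$.
\end{corollary}

\begin{proof}
By Cho \cite{Cho}, the boundary points $q$ near $p$ admit local psh peak functions $\vp_q$ which are H\"older continuous and satisfy $\vp_q\le-|\cdot-q|^\beta/C$, uniformly in $q$. By the local form of the Diederich--Forn{\ae}ss theorem \cite{DF}, for each $\eta\in(0,1)$ there is a defining function $\varrho$ such that $\psi=-(-\varrho)^\eta$ is psh in $D$ near $p$, the neighborhood depending on $\eta$. Apply Proposition \ref{box} with $\eta=1-\eps/2$. If there is a psh defining function, take it as $\psi$, with $\eta=1$.
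\end{proof}

\begin{thebibliography}{BaBu}

\bibitem[BaBu]{BaBu} R.F. Bass, K. Burdzy, {\it A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. 134 (1991), 253--276.

\bibitem[BB]{BB} S.T. Belinschi, H. Bercovici, {\it Partially defined semigroups relative to multiplicative free convolution}, Int. Math. Res. Not. 2005, 65--101.

\bibitem[BNT]{BNT} F. Bracci, N. Nikolov, P.J. Thomas, {\it Visibility of Kobayashi geodesics in convex domains and related properties}, Math. Z. 301 (2022), 2011--2035.

\bibitem[Cho]{Cho} S. Cho, {\it A lower bound on the Kobayashi metric near a point of finite type in $\C^n$}, J. Geom. Anal. 2 (1992), 317--325.

\bibitem[DF]{DF} K. Diederich, J.E. Forn{\ae}ss, {\it Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. 39 (1977), 129--141.

\bibitem[FN]{FN} J.E. Forn{\ae}ss, N. Nikolov, {\it Strong localization of invariant metrics}, Math. Ann. 383 (2022); arXiv:1911.09921.

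\bibitem[FR]{FR} F. Forstneri\v c, J.-P. Rosay, {\it Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings}, Math. Ann. 279 (1987), 239--252.

\bibitem[JK]{JK} R.S. Jaiswal, D. Kar, {\it Strong localization of the Kobayashi--Eisenman volume element and its boundary asymptotics}, arXiv:2606.01773.

\bibitem[JP]{JP} M. Jarnicki, P. Pflug, {\it Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, Berlin, 2013.

\bibitem[Nar]{Nar} R. Narasimhan, {\it A note on Stein spaces and their normalisations}, Ann. Scuola Norm. Sup. Pisa 16 (1962), 327--333.

\bibitem[Nik]{N2} N. Nikolov, {\it Comparison and localization of invariant functions on strongly pseudoconvex domains}, Bull. Lond. Math. Soc. 55 (2023); arXiv:2209.03728.

\bibitem[RW]{RW} S. Rohde, C. Wong, {\it Half-plane capacity and conformal radius}, Proc. Amer. Math. Soc. 142 (2014); arXiv:1201.5878.

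\bibitem[Roy]{Roy} H.L. Royden, {\it Remarks on the Kobayashi metric}, Lecture Notes in Math. 185, Springer, Berlin, 1971, 125--137.

\bibitem[Siu]{Siu} Y.-T. Siu, {\it Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976), 89--100.

\end{thebibliography}

\end{document}
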